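\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of the Classification Theorem]{A Short Proof of the Classification Theorem for Steady Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgindi, Huang, Said, and Xie proved that the stream function of an analytic steady Euler flow in a bounded simply connected planar domain is radial or satisfies a single equation $\Delta\psi=F(\psi)$. We give a short, self-contained proof of their theorem. Continuing the local nonlinearity to a maximal interval leads directly to one overdetermined problem, and one energy estimate shows that its solutions are radial. The proof does not use the structure theory of analytic sets, continuous Steiner symmetrization, or any boundary point lemma.
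\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Many of the tools for studying a steady ideal flow in the plane require its vorticity to be a function of its stream function. Such a relation always holds locally, away from stagnation points, but it can fail globally. For analytic flows in simply connected domains, Elgindi, Huang, Said, and Xie \cite{EHSX} showed that it fails only for radial flows. Our aim is to give an elementary proof of this fact.

\subsection{The Euler Equations}
An incompressible flow in a bounded simply connected domain $\Omega\subset\R^2$, tangent to the boundary, has velocity $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where the stream function $\psi$ is constant on $\partial\Omega$. The Euler equations say that the flow transports its vorticity $\Delta\psi$. The flow is therefore steady when
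\begin{equation}\label{eq:euler}
\{\psi,\Delta\psi\}:=\nabla^\perp\psi\cdot\nabla\Delta\psi=0.
\end{equation}

\subsection{Steady States}
Radial functions satisfy \eqref{eq:euler}, and so do smooth solutions of
\begin{equation}\label{eq:semilinear}
\Delta\psi=F(\psi).
\end{equation}
Several rigidity theorems go in the opposite direction. Hamel and Nadirashvili \cite{HN} derived \eqref{eq:semilinear} for flows without stagnation points in annular domains and used it to prove radial symmetry. Ruiz \cite{Ruiz} treated flows whose velocity vanishes exactly on the boundary. The theorem of \cite{EHSX} makes no assumption on the stagnation points and asks for analyticity instead. It has since been applied to channel flows by Huang, Xie, and Zhang \cite{HXZ}, while Elgindi and Huang \cite{EH} have shown that it fails for smooth flows, even with a Morse stream function. We know of no earlier proof other than the original one.

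\subsection{Main Results}
A domain is a nonempty connected open set, with no regularity assumed of its boundary. A function is analytic on a compact set if it is real analytic in a neighborhood of that set.

\begin{theorem}[Elgindi--Huang--Said--Xie]\label{thm:main}
Let $\psi$ be an analytic solution of \eqref{eq:euler} on $\overline\Omega$, where $\Omega\subset\R^2$ is a bounded simply connected domain. Suppose that $\psi$ is constant on $\partial\Omega$, and write $\psi(\overline\Omega)=[a,b]$. Then at least one of the following is true.
\begin{itemize}
\item $\Omega$ is a disk, and $\psi$ is radial about its center.
\item $\psi$ solves \eqref{eq:semilinear} in $\overline\Omega$ for a function $F\in C([a,b])$ that is analytic on $(a,b)$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof also recovers two refinements found in \cite{EHSX}. When the first alternative fails, $F$ is analytic at the boundary value of $\psi$, and it has convergent Puiseux expansions at $a$ and $b$.
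\end{remark}

We deduce the theorem from the following symmetry result, which we prove in full.

\begin{proposition}\label{prop:rigidity}
Let $D\subset\R^2$ be a bounded domain, let $\psi$ be analytic on $\overline D$, and let $F$ be analytic on an open interval $I$, possibly unbounded. Suppose that
\begin{equation}\label{eq:over}
\begin{aligned}
&\psi\in I \quad\text{and}\quad \Delta\psi=F(\psi) &&\text{in } D,\\
&\psi\notin I \quad\text{and}\quad \nabla\psi=0 &&\text{on } \partial D.
\end{aligned}
\end{equation}
Then $D$ and $\psi|_D$ are invariant under all rotations about the centroid of $D$.
\end{proposition}

\subsection{Main Ideas}
We keep the guiding idea of \cite{EHSX}: where $F$ loses analyticity, $\psi$ solves an overdetermined problem. The original proof carries this out by analyzing the curves of critical points of $\psi$ and choosing an innermost loop. If $\psi$ is flat to second order on the loop, it applies Brock's theorem on continuous Steiner symmetrization \cite{Brock}. Otherwise it runs Serrin's moving plane argument \cite{Serrin}, with Ruiz's Hopf and corner lemmas for singular coefficients \cite{Ruiz}. A descent through nested loops finishes the proof. We replace these steps by the following three.

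\subsubsection{Continuing the nonlinearity}
Continue a local nonlinearity $F$ to its maximal interval of analyticity $I$, and take the corresponding component $D$ of $\{\psi\in I\}$. Either $D$ contains $\partial\Omega$, which can happen for only one $F$, or $D$ satisfies \eqref{eq:over}. Since Proposition \ref{prop:rigidity} allows $D$ to have holes and an irregular boundary, there is no need to describe the critical set or to find an innermost loop.

\subsubsection{Extending by constants}
Extend $\psi|_D$ to the plane by constants, and set the nonlinearity equal to zero at the endpoints of $I$. This gives a solution of a semilinear equation in all of $\R^2$. The new nonlinearity may jump or have infinite slope at an endpoint, but its leading singularity is always increasing, which is the favorable direction for comparison. The only singularity that can have the wrong sign is a square root following a jump. It occurs only along a smooth curve, where a Hardy-type inequality controls it.

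This step owes much to Ruiz \cite{Ruiz}, who studied \eqref{eq:over} in annular domains. When $F$ vanishes at the endpoints, he extended by constants and applied Brock's theorem. When it does not, he worked inside $D$ and used Hardy's inequality. Admitting a jump, as in the obstacle problem, lets us treat the two cases together. The use of one-sided monotonicity to move planes for non-Lipschitz equations goes back at least to \cite{CEF,SZ}, and the favorable sign at a maximum of $\psi$ is exploited in \cite{EHSX}.

\subsubsection{Moving planes by measure}
An energy estimate shows that the part of a half-plane where the extended function exceeds its reflection cannot have small positive area. As the half-plane moves, this area must therefore jump, and by analyticity it can jump only at a line of symmetry. The estimate is a form of the maximum principle for sets of small measure used by Berestycki and Nirenberg \cite{BN}; see \cite{DP} for its integral version.

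\subsection{Organization of the Paper}
Section \ref{sec:facts} derives the overdetermined problem \eqref{eq:over}. Section \ref{sec:structure} constructs the extension and studies its nonlinearity. Section \ref{sec:moving} proves Proposition \ref{prop:rigidity} and Theorem \ref{thm:main}, and Section \ref{sec:conclusion} records two by-products.

\section{Facts about $\{\psi,\Delta\psi\}=0$}\label{sec:facts}

\subsection{Key Facts}
Besides the analytic inverse and implicit function theorems and the calculus of Lipschitz functions, we use three textbook facts.
\begin{itemize}
\item An analytic function on a domain that vanishes on a set of positive measure vanishes identically.
\item A bounded simply connected planar domain has connected boundary.
\item If $w$ is Lipschitz on $\R^2$ and vanishes outside a bounded open set $E$, then the Sobolev and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:sobolev}
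\int w^2\le\Big(\int|\nabla w|\Big)^2\le |E|\int|\nabla w|^2.
\end{equation}
\end{itemize}
As in \cite{EHSX}, we read off the behavior of $F$ at an endpoint from a line segment.

\begin{lemma}\label{lem:segment}
Let $\psi$ be analytic near $y$, with $\psi(y)=0$. Suppose that $\psi>0$ and $\Delta\psi=F(\psi)$ on a segment $\{y+te:0<t<t_0\}$. Then $F(s)=g(s^{1/d})$ for small $s>0$, where $d\ge1$ is an integer and $g$ is analytic near $0$. In particular, $F$ is monotone on some interval $(0,\delta)$ and has a finite limit at $0$.
\end{lemma}

\begin{proof}
Write $\psi(y+te)=t^d m(t)$ with $m$ analytic and $m(0)>0$. Then $\tau=t\,m(t)^{1/d}$ is an analytic parameter near $t=0$, in which $\psi=\tau^d$. Let $g(\tau)$ be $\Delta\psi(y+te)$ expressed in this parameter. The last assertion holds because $g'$ is either identically zero or has isolated zeros.
\end{proof}

\subsection{Maximal Continuation}
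In this subsection, $\psi$ is as in Theorem \ref{thm:main} and is not constant. Fix a connected open neighborhood $N$ of $\overline\Omega$ on which $\psi$ is analytic. Then \eqref{eq:euler} holds throughout $N$, and the \emph{regular} points, those where $\nabla\psi\ne0$, are dense in $N$.

Near a regular point $x\in N$ we may use $\psi$ as one of two analytic coordinates. By \eqref{eq:euler}, $\Delta\psi$ does not depend on the other one. Hence
\begin{equation}\label{eq:local}
\Delta\psi=G_x(\psi)\ \text{ near } x,\qquad\text{with $G_x$ analytic near $\psi(x)$.}
\end{equation}
Such relations can be glued. Suppose that $F_1,F_2$ are analytic on open intervals $I_1,I_2$ and that $F_1(\psi)=F_2(\psi)$ on some disk in $N$. The image of that disk under $\psi$ contains an interval, so $F_1=F_2$ on $I_1\cap I_2$. Thus $F_1$ and $F_2$ define one analytic function on the interval $I_1\cup I_2$.

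\begin{definition}
For a regular point $x\in\Omega$, let $I_x$ be the largest open interval containing $\psi(x)$ to which $G_x$ continues analytically, and let $F_x:I_x\to\R$ be the continuation. The \emph{cell} $D_x$ is the component of the open set $\{y\in N:\psi(y)\in I_x\}$ that contains $x$.
\end{definition}

By analyticity, $\Delta\psi=F_x(\psi)$ in all of $D_x$.

\begin{lemma}\label{lem:cells}
Every cell is of one of two kinds.
\begin{itemize}
\item Boundary cell: $D_x\supset\partial\Omega$. All such cells have the same pair $(I_x,F_x)$.
\item Interior cell: $D_x\subset\Omega$, and \eqref{eq:over} holds with $(D,I,F)=(D_x,I_x,F_x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\partial\Omega$ is connected and $\psi$ is constant on it, so a cell that meets $\partial\Omega$ contains it. Any two such cells overlap. Their nonlinearities can therefore be glued, and by maximality they coincide.

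If $D_x$ does not meet $\partial\Omega$, then $D_x\subset\Omega$ by connectedness. Let $y\in\partial D_x$. Since $y\in N$ and $D_x$ is a component of $\{\psi\in I_x\}$, we have $\psi(y)\notin I_x$. If $y$ were regular, gluing $F_x$ to the function $G_y$ in \eqref{eq:local} would continue $F_x$ past $\psi(y)$, contrary to maximality. Hence $\nabla\psi(y)=0$.
\end{proof}

\section{Structure of an Interior Cell}\label{sec:structure}

From here until the end of Section \ref{sec:rigidity}, we assume only that $D$, $\psi$, $I$, and $F$ satisfy the hypotheses of Proposition \ref{prop:rigidity}. By \eqref{eq:over}, $\psi$ is not constant, and its values on $\partial D$ are endpoints of $I$. The set $\partial D$ has measure zero, because it consists of critical points of $\psi$.

\subsection{Extension to the Plane}
Let $X=\nabla\psi$ in $D$ and $X=0$ elsewhere. This field is Lipschitz with constant $L=\max_{\overline D}|\nabla^2\psi|$. Indeed, the bound is clear along a segment $[x,x']$ contained in $D$. If instead the segment contains a point $z\notin D$, then $|X(x)|\le L|x-z|$ and $|X(x')|\le L|x'-z|$, since $\nabla\psi=0$ on $\partial D$.

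Almost everywhere, $\nabla X$ is the symmetric matrix $\mathbf 1_D\nabla^2\psi$. Hence $X=\nabla\phi$ for some $\phi\in C^{1,1}(\R^2)$. As $D$ is connected, we can choose $\phi=\psi$ on $\overline D$. If $x\notin D$, then $\phi$ is constant on a shortest segment from $x$ to $\partial D$, so $\phi(x)$ is an endpoint of $I$.

In particular, outside a large disk $\phi$ is a constant, which is an endpoint of $I$. We may replace $\psi$ by $c_1\psi+c_2$ with $c_1\neq0$, changing $\phi$, $I$, and $F$ accordingly. We can therefore assume that
\[
\phi \text{ has compact support},\qquad \phi(\R^2)=[0,1],\qquad I=(0,\beta),\quad 1\le\beta\le\infty.
\]
Define $f=F$ on $I$ and $f=0$ outside $I$. Then
\begin{equation}\label{eq:global}
D=\{\phi\in I\},\qquad \Delta\phi=f(\phi)\quad\text{almost everywhere in }\R^2.
\end{equation}

\subsection{The Nonlinearity at the Endpoints}
The next lemma bounds how fast $f$ can decrease near $0$ and $1$.

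\begin{lemma}\label{lem:endpoint}
There is an exponent $\theta\in\{0,\frac12\}$ with the following properties.
\begin{enumerate}
\item[(i)] For some $C,\delta>0$, the function $f(s)+Cs^{1-\theta}$ is nondecreasing on $[0,\delta]$.
\item[(ii)] For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
\int_{\{\phi>0\}}\frac{w^2}{\phi^{\theta}}\le\epsilon\int|\nabla w|^2+C_\epsilon\int w^2
\]
for all compactly supported Lipschitz functions $w$ that vanish on $\{\phi=0\}$.
\end{enumerate}
The same holds, with an exponent $\theta'\in\{0,\frac12\}$, when $\phi$ and $f(s)$ are replaced by $1-\phi$ and $-f(1-s)$.
\end{lemma}

\begin{proof}
Note that (ii) is trivial when $\theta=0$, and that $\{0<\phi<1\}\subset D$.

\smallskip
\noindent\emph{Step 1: The sign of $F$.}
Follow a segment from $\{\phi=1\}$ to $\{\phi=0\}$ and stop at the first zero of $\phi$. Lemma \ref{lem:segment}, applied at that point, shows that $F$ is monotone near $0$ and has a finite limit $\ell$ there. For $0<\delta<1$, multiply \eqref{eq:global} by the nonconstant function $(\delta-\phi)_+$. Since $\nabla\phi$ has compact support, integration by parts gives
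\[
\int f(\phi)\,(\delta-\phi)_+=\int_{\{\phi<\delta\}}|\nabla\phi|^2>0.
\]
As $f(0)=0$, it follows that $F$ takes positive values in every interval $(0,\delta)$. Thus $\ell\ge0$. If $\ell=0$, the monotone function $F$ must be nondecreasing near $0$, and we take $\theta=0$. From now on, assume that $\ell>0$.

\smallskip
\noindent\emph{Step 2: A normal form.}
Let $\Gamma=\partial\{\phi>0\}$, a nonempty compact subset of $\partial D$, and let $y\in\Gamma$. Then $\psi(y)=0$, $\nabla\psi(y)=0$, and $\Delta\psi(y)=\ell>0$. Choose axes so that $y=0$ and $\partial_2^2\psi(0)>0$. Near $0$, the set $\{\partial_2\psi=0\}$ is an analytic graph $x_2=h(x_1)$. Taylor's formula in $x_2$ gives $\psi=k(x_1)+m(x)(x_2-h(x_1))^2$, with $k$ and $m$ analytic and $m>0$. In the analytic coordinates $r=x_1$ and $t=\sqrt{m(x)}\,(x_2-h(x_1))$, we have
\[
\psi=k(r)+t^2,\qquad k(0)=0,
\]
on a neighborhood of the closure of a small square $Q=\{|r|<t_0,\ |t|<t_0\}$.

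The halves $Q_\pm=Q\cap\{\pm t>0\}$ contain no critical points of $\psi$, so they do not meet $\partial D$. Each is therefore contained in $D$ or disjoint from it. Since $y\in\overline D$, at least one is contained in $D$. Changing the sign of $t$ if necessary, we assume that $Q_+\subset D$. Let $g(t)$ be the value of $\Delta\psi$ at the point with coordinates $(0,t)$. Then $g$ is analytic, and
\[
f(s)=g(\sqrt s)\quad\text{for small }s>0,\qquad f(0)=0<\ell=g(0).
\]
Hence (i) holds with $\theta=\frac12$.

Suppose that for some $y\in\Gamma$ we also have $Q_-\subset D$. Then $g(-t)=F(t^2)=g(t)$, so $g(\sqrt s)$ is a power series in $s$. (This parity argument appears in \cite{EHSX}.) In that case (i) holds with $\theta=0$, and there is nothing more to prove.

\smallskip
\noindent\emph{Step 3: The Hardy-type inequality.}
It remains to prove (ii) with $\theta=\frac12$ when $Q_-\cap D=\emptyset$ for every $y\in\Gamma$. In this case $\phi$ is constant on $Q_-$, with value $\phi(y)=0$. Continuity of $\phi$ across $\{t=0\}$ forces $k\equiv0$, so $\phi=(t_+)^2$ in $Q$. For $w$ as in (ii), we have $w(r,0)=0$, and the Cauchy--Schwarz inequality gives
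\[
\frac{w(r,t)^2}{t}\le\int_0^{t_0}|\partial_t w(r,\tau)|^2\,d\tau,\qquad 0<t<t_0.
\]
Integrate over the part of $Q$ where $0<t<\rho$. We obtain
\[
\int_{Q\cap\{0<\phi<\rho^2\}}\frac{w^2}{\sqrt\phi}\le C_Q\,\rho\int|\nabla w|^2,
\]
where $C_Q$ depends only on the change of coordinates. Finitely many such squares cover $\Gamma$. Since $\overline D$ is compact, the same squares cover $\{0<\phi<\rho^2\}$ for all small $\rho$. On the rest of $\{\phi>0\}$, we have $1/\sqrt\phi\le1/\rho$. Summing and taking $\rho$ small proves (ii).

\smallskip
Finally, consider $1-\phi$. If $\beta>1$, then $f$ is smooth near $1$ and we take $\theta'=0$. If $\beta=1$, then $1-\psi$ satisfies \eqref{eq:over} with the nonlinearity $-F(1-s)$ on $(0,1)$, and its extension is $1-\phi$. Steps 1--3 apply to it without change, since they did not use the value of $\phi$ near infinity.
\end{proof}

\section{Moving Planes and the Proof of the Main Theorem}\label{sec:moving}

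\subsection{Rigidity of an Interior Cell}\label{sec:rigidity}
Fix a unit vector $e$. Let $\sigma_\lambda$ be the reflection across the line $\{x\cdot e=\lambda\}$, and consider the open set
\[
E_\lambda=\{x\in\R^2: x\cdot e>\lambda,\ \phi(x)>\phi(\sigma_\lambda x)\}.
\]
It is contained in the bounded set $\{\phi>0\}$.

\begin{lemma}\label{lem:gap}
There is $\eta>0$ such that, for every $\lambda\in\R$, either $E_\lambda=\emptyset$ or $|E_\lambda|\ge\eta$.
\end{lemma}

\begin{proof}
For large $C$, the function
\[
f(s)+Cs^{1-\theta}-C(1-s)^{1-\theta'}
\]
is nondecreasing on $[0,1]$. Near the endpoints this follows from Lemma \ref{lem:endpoint}(i). Away from them, $f'$ is bounded and each added term has derivative at least $C/2$. Since $p^{1-\theta}-q^{1-\theta}\le(p-q)p^{-\theta}$ for $0\le q<p$, and likewise for $\theta'$, we conclude that
\begin{equation}\label{eq:onesided}
f(q)-f(p)\le C(p-q)\big(p^{-\theta}+(1-q)^{-\theta'}\big),\qquad 0\le q<p\le1.
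\end{equation}

Put $\phi_\lambda=\phi\circ\sigma_\lambda$. Let $w=\phi-\phi_\lambda$ in $E_\lambda$ and $w=0$ elsewhere. Then $w$ is Lipschitz, because $\phi=\phi_\lambda$ on $\partial E_\lambda$. Both $\phi$ and $\phi_\lambda$ solve the equation in \eqref{eq:global}, so \eqref{eq:onesided} gives
\begin{align*}
\int|\nabla w|^2=\int\nabla(\phi-\phi_\lambda)\cdot\nabla w
&=\int_{E_\lambda}\big(f(\phi_\lambda)-f(\phi)\big)\,w\\
&\le C\int_{E_\lambda}\frac{w^2}{\phi^{\theta}}+C\int_{E_\lambda}\frac{w^2}{(1-\phi_\lambda)^{\theta'}}.
\end{align*}
The function $w$ vanishes on $\{\phi=0\}$, and $w\circ\sigma_\lambda$ vanishes on $\{\phi=1\}$. We may therefore apply Lemma \ref{lem:endpoint}(ii) to the first term and, after reflecting, to the second. Taking $\epsilon=1/(4C)$ and then using \eqref{eq:sobolev}, we find
\[
\int|\nabla w|^2\le C'\int w^2\le C'|E_\lambda|\int|\nabla w|^2,
\]
with $C'$ independent of $\lambda$. If $E_\lambda\neq\emptyset$, then $w$ is not constant, and so $|E_\lambda|\ge1/C'$.
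\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Since $\phi$ has compact support, $E_\lambda$ is empty for large $\lambda$ and equals $\{\phi>0\}$ for large $-\lambda$. By Lemma \ref{lem:gap} and the intermediate value theorem, the area $|E_\lambda|$ is discontinuous at some $\lambda$. Fix this $\lambda$ and write $\sigma=\sigma_\lambda$.

We claim that the set
\[
Z=\{x\in\R^2:\sigma x\in D,\ \phi(x)=\phi(\sigma x)\}
\]
has positive measure. Take $x\notin Z$ with $x\cdot e\ne\lambda$ and $\sigma x\notin\partial D$. Then either $\phi(x)\neq\phi(\sigma x)$, or $\sigma x\notin\overline D$ and $\phi$ is constant near $\sigma x$. In both cases, $\mathbf 1_{E_\mu}(x)=\mathbf 1_{E_\lambda}(x)$ for all $\mu$ close to $\lambda$. If $Z$ had measure zero, this would apply to almost every $x$. Dominated convergence would then give $|E_\mu|\to|E_\lambda|$ as $\mu\to\lambda$, contrary to the choice of $\lambda$.

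Because $D=\{\phi\in I\}$, the set $Z$ lies in the open set $D\cap\sigma D$, where $\phi-\phi\circ\sigma$ is analytic. This function therefore vanishes identically on some component $W$ of $D\cap\sigma D$. If $x\in D\cap\overline W$, then $\phi(\sigma x)=\phi(x)\in I$. Thus $x\in D\cap\sigma D$, and hence $x\in W$. So $W$ is open and closed in $D$, which gives $W=D$.

It follows that $\sigma D=D$ and that $\psi\circ\sigma=\psi$ in $D$. In particular, the axis of $\sigma$ passes through the centroid of $D$. As $e$ was arbitrary, $D$ and $\psi|_D$ are invariant under every reflection that fixes the centroid. These reflections generate the rotations about it.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:main}}
If $\psi$ is constant, we take $F=0$. Otherwise Lemma \ref{lem:cells} applies, and there are two cases.

\smallskip
\noindent\emph{Case 1: There is an interior cell.}
Let $x_*$ be its centroid. By Proposition \ref{prop:rigidity}, the angular derivative $(x-x_*)^\perp\cdot\nabla\psi$ vanishes in the cell, and hence in all of $N$. Near any $y\in\partial\Omega\setminus\{x_*\}$, then, $\psi$ is a nonconstant analytic function of $|x-x_*|$. Since $\psi$ is constant on $\partial\Omega$, the part of $\partial\Omega$ near $y$ lies on a single circle about $x_*$. Thus $|x-x_*|$ takes at most countably many values on the connected set $\partial\Omega$, and so it takes only one. A bounded domain whose boundary lies on a circle is the disk enclosed by that circle. Hence $\Omega$ is a disk centered at $x_*$, and $\psi$ is radial.

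\smallskip
\noindent\emph{Case 2: Every cell is a boundary cell.}
All cells then share one pair $(I,F)$, and $I$ contains the boundary value of $\psi$. At every regular point of $\Omega$, we have $\psi\in I$ and $\Delta\psi=F(\psi)$. These points are dense in $\overline\Omega$. Hence the interval $I$ contains $(a,b)$, and $\Delta\psi=F(\psi)$ on $\overline\Omega\cap\{\psi\in I\}$.

If $a\notin I$, then $a$ is not the boundary value, so it is attained at some $y\in\Omega$. Choose a line through $y$ along which $\psi$ is not constant near $y$. On this line, $a<\psi<b$ in a punctured neighborhood of $y$. Lemma \ref{lem:segment}, applied to $\psi-a$, shows that $F$ has a convergent Puiseux expansion at $a$, and in particular a finite limit there. If $b\notin I$, we argue in the same way with $b-\psi$. Thus $F$ extends continuously to $[a,b]$, and by density $\Delta\psi=F(\psi)$ in all of $\overline\Omega$. \qed

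\section{Conclusion and Future Directions}\label{sec:conclusion}

\subsection{Higher Dimensions}
The proof applies in $\R^n$ for every $n\ge2$, provided that $\Omega$ is a bounded domain with connected boundary and \eqref{eq:euler} is replaced by $d\psi\wedge d(\Delta\psi)=0$. In Lemma \ref{lem:endpoint} the coordinate $r$ then ranges over a cube in $\R^{n-1}$, and \eqref{eq:sobolev} becomes $\int w^2\le C_n|E|^{2/n}\int|\nabla w|^2$. In Case 1 one uses all the angular derivatives about $x_*$.

\subsection{Other Domains}
Simple connectedness entered only through the connectedness of $\partial\Omega$. Suppose instead that $\partial\Omega$ has $k$ components and that $\psi$ is constant on each. The proof of Lemma \ref{lem:cells} shows that every cell either is interior or contains one of these components, and that cells containing the same component have the same nonlinearity. So either the angular derivative of $\psi$ about some point vanishes identically, or there are at most $k$ distinct nonlinearities $F_x$. This is consistent with the annular example in \cite{EHSX}, which has two.

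The authors of \cite{EHSX} also ask for an analogue of Theorem \ref{thm:main} on the flat torus. Our argument does not settle that question, because a cell that winds around the torus does not lift to a bounded planar domain.

\end{document}
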